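\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[subsection]

\newcommand{\SCC}{\mathrm{SCC}}
\newcommand{\SCCs}{\mathrm{SCC}^{\mathrm{split}}}
\newcommand{\SCCc}{\mathrm{SCC}^{\mathrm{cof}}}
\newcommand{\WRP}{\mathrm{WRP}([\omega_2]^\omega)}
\newcommand{\FK}{\mathrm{FK}}
\newcommand{\Add}{\mathrm{Add}(\omega)}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pb}{\mathbb{P}^{\mathrm{bdd}}}
\newcommand{\Pl}{\mathbb{P}^{\mathrm{lin}}}
\newcommand{\rs}{{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Separating three versions of Strong Chang's Conjecture}
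\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cox and Sakai characterized semiproperness of the Friedman--Krueger poset by a principle $\SCCs$, which follows from Shelah's $\SCCc$ and implies Todorcevic's $\SCC$. Starting from a measurable cardinal, we show that neither implication reverses. In particular, the Friedman--Krueger poset can be semiproper while Namba forcing is not. This answers a question of Usuba and confirms a conjecture of Cox and Sakai. We also prove that $\WRP+\neg\mathrm{CH}$ implies the tree property at $\omega_2$, which answers a question of Torres-P\'erez and Wu and refutes a second conjecture of Cox and Sakai. Finally, we show that semiproperness of all variants of the Friedman--Krueger poset whose first step is proper, adds a real, and preserves $\omega_2$ is equivalent to the principle $\dagger$.
\end{abstract}

\maketitle

\section{Introduction}

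Todorcevic~\cite{Tod} studied a strong form $\SCC$ of Chang's Conjecture, according to which every countable elementary submodel can acquire new ordinals below $\omega_2$ without acquiring new countable ordinals. He showed that it implies $\WRP$, the statement that for every stationary $S\subseteq[\omega_2]^\omega$ there is $\alpha\in[\omega_1,\omega_2)$ with $S\cap[\alpha]^\omega$ stationary in $[\alpha]^\omega$. Shelah~\cite[Chapter XII]{ShPIF} considered the version $\SCCc$, in which the new ordinals can be arbitrarily large. Cox and Sakai~\cite{CS} introduced $\SCCs$, which asks for two incomparable extensions. (Definitions are in Section~\ref{sec_prelim}.) These principles form a chain
\begin{equation}\label{eq_chain}
\SCCc\implies\SCCs\implies\SCC\implies\WRP,
\end{equation}
and the first two can be expressed in terms of forcing. For a poset $\mathbb R$ that adds a real, let $\FK(\mathbb R)$ be $\mathbb R$ followed by the poset that shoots a continuous $\omega_1$-chain through $[\omega_2^V]^\omega\setminus V$ with countable conditions. The \emph{Friedman--Krueger poset}~\cite{FK} is $\FK(\Add)$, where $\Add$ is Cohen forcing.

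\begin{theorem}[Shelah~\cite{ShPIF}; Cox--Sakai~\cite{CS}]\label{thm_known}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\SCCc$ holds iff Namba forcing is semiproper, iff some semiproper poset gives $\omega_2^V$ countable cofinality.
\item $\SCCs$ holds iff $\FK(\Add)$ is semiproper, iff some semiproper poset makes $([\omega_2]^\omega)^V$ nonstationary.
\end{enumerate}
\end{theorem}

Part (b), together with two equivalent statements about games, is the main theorem of~\cite{CS}. It leaves open whether (a) and (b) describe different principles at all. Usuba~\cite[Question 3.14(4)]{Usuba} had asked whether $\SCC$ is equivalent to $\SCCc$. Cox and Sakai conjectured that semiproperness of $\FK(\Add)$ does not imply that of Namba forcing, and Cox's survey~\cite[Section 4.1]{CoxSurvey} lists the reversal of each of the first two implications in \eqref{eq_chain} as open. The closest earlier separation, also due to Cox~\cite{Cox}, distinguishes $\SCCc$ from a stronger principle $\SCC^{\mathrm{cof}}_{\mathrm{gap}}$. We show that the conditions of the Cox--Sakai theorem lie strictly between those of Shelah and Todorcevic.

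\begin{theorem}[Main Theorem]\label{thm_main}
If $\mathrm{ZFC}$ is consistent with a measurable cardinal, then $\mathrm{ZFC}+\mathrm{CH}$ is consistent with each of the following.
\begin{enumerate}[label=(\alph*)]
\item\label{main_a} $\SCCs$ holds and $\SCCc$ fails. Thus the Friedman--Krueger poset is semiproper, but Namba forcing is not.
\item\label{main_b} $\SCC$ holds and $\SCCs$ fails. Thus $\SCC$ holds, but every semiproper poset preserves the stationarity of $([\omega_2]^\omega)^V$.
\end{enumerate}
\end{theorem}

Although the principles in \eqref{eq_chain} differ, they have the same effect on Aronszajn trees. Torres-P\'erez and Wu~\cite{TW} derived the tree property at $\omega_2$ from $\SCCc+\neg\mathrm{CH}$, and asked in their Question 4.1 whether $\WRP+\neg\mathrm{CH}$ suffices. Sakai and Veli\v{c}kovi\'c~\cite{SV} had obtained tree properties from reflection together with $\mathrm{MA}_{\omega_1}(\mathrm{Cohen})$. Cox and Sakai conjectured that even $\SCC+\neg\mathrm{CH}$ is insufficient. That conjecture is false.

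\begin{theorem}\label{thm_tree}
Assume $\WRP$. Then there is an $\omega_2$-Aronszajn tree if and only if $\mathrm{CH}$ holds.
\end{theorem}

Cox and Sakai also asked how far Theorem~\ref{thm_known}(b) depends on Cohen forcing, and in particular whether semiproperness of $\FK(\mathbb R)$ can be strictly stronger than $\SCCs$ for a proper $\mathbb R$. Recall the principle $\dagger$ of~\cite{FMS}: every poset that preserves stationary subsets of $\omega_1$ is semiproper. For a cardinal $\mu\ge\omega_2$ let $\mathbb R_\mu=\Col(\omega_2,\mu)\times\Add$. This poset is proper, adds a real, and preserves $\omega_2$.

\begin{theorem}\label{thm_dagger}
The following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item\label{dag_a} $\dagger$.
\item\label{dag_b} $\FK(\mathbb R)$ is semiproper for every proper $\mathbb R$ that adds a real and preserves $\omega_2$.
\item\label{dag_c} $\FK(\mathbb R_\mu)$ is semiproper for every cardinal $\mu\ge\omega_2$.
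\end{enumerate}
Moreover, semiproperness of $\FK(\mathbb R_{\omega_3})$ implies $\SCCs$, and the converse is not provable, provided that a measurable cardinal is consistent.
\end{theorem}

Section~\ref{sec_prelim} fixes notation. Sections~\ref{sec_main}, \ref{sec_tree} and~\ref{sec_dagger} prove Theorems~\ref{thm_main}, \ref{thm_tree} and~\ref{thm_dagger}, respectively. Section~\ref{sec_remarks} lists what remains open.

\section{Preliminaries}\label{sec_prelim}

Throughout, $\theta$ is a large regular cardinal. We write $M\sqsubseteq N$ if $M\subseteq N$ and $M\cap\omega_1=N\cap\omega_1$. A poset is \emph{semiproper} if, for every countable $M\prec H_\theta$ containing it, each of its conditions in $M$ has an extension forcing $M\sqsubseteq M[\dot G]$. If $M\prec H_\theta$ and $a\in A\in M$, put
\[
M(a)=\{f(a): f\in M\text{ is a function with domain }A\}.
\]
The next fact is standard; see \cite[Section 2]{CS}.

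\begin{fact}\label{fact_hull}
$M(a)$ is the least elementary submodel of $H_\theta$ that includes $M\cup\{a\}$. If $M\prec(H_\theta,\in,\Delta)$ for a wellorder $\Delta$, then the same holds of $M(a)$. If $M\sqsubseteq N$ are both elementary in $H_\theta$, then $M\cap\omega_2$ is an initial segment of $N\cap\omega_2$.
\end{fact}

\begin{definition}
Each principle below is a statement about all sufficiently large regular $\theta$, all wellorders $\Delta$ of $H_\theta$, and all countable $N\prec(H_\theta,\in,\Delta)$. Let $\mathcal E(N)$ be the family of sets $N'\cap\omega_2$, where $N'$ is countable and $N\sqsubseteq N'\prec(H_\theta,\in,\Delta)$.
\begin{itemize}
\item $\SCC$: $\mathcal E(N)$ has a member other than $N\cap\omega_2$.
\item $\SCCs$: $\mathcal E(N)$ has two $\subseteq$-incomparable members.
\item $\SCCc$: $\bigcup\mathcal E(N)$ is unbounded in $\omega_2$.
\end{itemize}
\end{definition}

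For countable $N\prec H_\theta$ let
\[
\Gamma(N)=\{\alpha<\omega_2:N\sqsubseteq N(\alpha)\}.
\]
So $\alpha\in\Gamma(N)$ iff $f(\alpha)\in N$ for every $f:\omega_2\to\omega_1$ in $N$. We use the following reformulation, which is essentially \cite[Lemma 13]{Cox}.

\begin{lemma}\label{lem_reform}
Let $\theta>2^{\omega_2}$ be regular. The principles $\SCC$, $\SCCs$ and $\SCCc$ are respectively equivalent to the assertions that all (equivalently, club many) countable $N\prec H_\theta$ satisfy:
\begin{enumerate}
\item $\Gamma(N)\not\subseteq N$;
\item there are $\alpha,\alpha'\in\Gamma(N)$ with $\alpha\notin N(\alpha')$ and $\alpha'\notin N(\alpha)$;
\item $\Gamma(N)$ is unbounded in $\omega_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N\prec(H_\theta,\in,\Delta)$. By Fact~\ref{fact_hull}, $N(\alpha)\cap\omega_2\in\mathcal E(N)$ for $\alpha\in\Gamma(N)$. Conversely, if $\alpha\in x\in\mathcal E(N)$ then $\alpha\in\Gamma(N)$ and $N(\alpha)\cap\omega_2\subseteq x$. So for such $N$ the three clauses restate the definition.

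Each clause depends only on $N\cap H_{\omega_3}$. If it holds for club many $N$ in some $H_\theta$, it therefore holds on a club in $[H_{\omega_3}]^\omega$. For any regular $\theta>2^{\omega_2}$, every countable $N\prec H_\theta$ then has such a club as an element, and $N\cap H_{\omega_3}$ belongs to it.
\end{proof}

A set $E\subseteq\lambda$ is \emph{nonreflecting} if $E\cap\zeta$ is nonstationary in $\zeta$ for every $\zeta<\lambda$ of uncountable cofinality.

\begin{fact}\label{fact_nonrefl}
Let $E\subseteq\lambda$ be nonreflecting, and let $M\prec H_\theta$ be countable with $E,\lambda\in M$. If $\gamma\in E$ is a limit point of $M\cap\lambda$, then $\gamma\in M$ or $\gamma=\sup(M\cap\lambda)$.
\end{fact}

\begin{proof}
Otherwise $\zeta=\min(M\cap(\gamma,\lambda))$ has uncountable cofinality and $\sup(M\cap\zeta)=\gamma$. Then $\gamma$ lies in every club of $\zeta$ that belongs to $M$, and one of these clubs misses $E$.
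\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}

We collapse a measurable cardinal $\kappa$ to $\omega_2$ by adding a $\kappa\times\kappa^+$ matrix of ordinals with countable conditions. If a countable model $N$ contains $\xi$, and the entry in row $\nu$ and column $\xi$ is $N\cap\omega_1$, then $\nu\notin\Gamma(N)$. We use such entries to confine $\Gamma(N)$ for a nonreflecting stationary set of models $N$. The conditions resemble those used to uniformize colourings of ladder systems. The positive halves of the theorem refine Shelah's method~\cite[Chapter XII]{ShPIF} of obtaining $\SCCc$ from a normal measure.

\subsection{The ground model}

Let $U$ be a normal measure on $\kappa$, and let $\lambda=\kappa^+$. We assume that $2^\kappa=\lambda$ and that there is a nonreflecting stationary set $E_0\subseteq\lambda$ of ordinals of cofinality $\omega$. To arrange this, pass to $L[U]$, where GCH holds, and add $E_0$ by initial segments. That forcing adds no $\kappa$-sequences (see \cite{Cummings}), so it preserves the other assumptions.

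Put $H=H_\lambda$, fix a bijection $h:\lambda\to H$, and let $\mathfrak H=(H,\in,h,U)$.

\begin{lemma}\label{lem_guess}
There are $E\subseteq E_0$ and countable $M_\gamma\prec\mathfrak H$, for $\gamma\in E$, such that $\sup(M_\gamma\cap\lambda)=\gamma$ and $\{M_\gamma:\gamma\in E\}$ is stationary in $[H]^\omega$.
\end{lemma}

\begin{proof}
By Shelah~\cite{ShDiamonds}, $2^\kappa=\kappa^+$ implies $\diamondsuit(S)$ for every stationary $S\subseteq\kappa^+$ consisting of ordinals of cofinality different from $\operatorname{cf}\kappa$. So there are $F_\gamma:[\gamma]^{<\omega}\to\gamma$, for $\gamma\in E_0$, that guess every $F:[\lambda]^{<\omega}\to\lambda$ stationarily often. Choose a countable cofinal $x_\gamma\subseteq\gamma$ closed under $F_\gamma$, and let $M_\gamma=h[x_\gamma]$. Let $E$ be the set of $\gamma\in E_0$ with $M_\gamma\prec\mathfrak H$; for these, $M_\gamma\cap\lambda=x_\gamma$. Given a club of countable elementary submodels of $\mathfrak H$, there is an $F$ such that $h[x]$ is in the club whenever $x$ is countably infinite and closed under $F$. If $F_\gamma$ guesses $F$, then $M_\gamma$ is in the club.
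\end{proof}

For countable $M$ let $I(M)=\bigcap(U\cap M)$, which is a member of $U$. For $\gamma\in E$ we fix three objects.
\begin{itemize}
\item $\delta_\gamma=M_\gamma\cap\omega_1$.
\item $\beta_\gamma<\kappa$ is the supremum of the first $\omega_1$ elements of $I(M_\gamma)$.
\item $\ell_\gamma\subseteq M_\gamma\cap\gamma$ is a cofinal subset of $\gamma$ of order type $\omega$ such that
\begin{equation}\label{eq_ladder}
\text{if $N\prec\mathfrak H$ and $N\cap\ell_\gamma$ is infinite, then $M_\gamma\subseteq N$.}
\end{equation}
\end{itemize}
To get $\ell_\gamma$, enumerate $M_\gamma$ as $\{a_n:n<\omega\}$, and let the $n$th point of $\ell_\gamma$ be an ordinal $\xi$ such that $h(\xi)$ is a finite sequence beginning with $a_0,\dots,a_n$. By elementarity, such ordinals are cofinal in $M_\gamma\cap\lambda$.

Clubs belong to $U$. Hence every $\alpha\in I(M_\gamma)$ is closed under all functions $\kappa\times\kappa\to\kappa$ in $M_\gamma$, and $M_\gamma\cap\kappa\subseteq\beta_\gamma$.

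Call $M$ \emph{suitable} if it is a countable elementary submodel of $H_\theta$ containing $U$, $h$ and $\langle M_\gamma,\ell_\gamma:\gamma\in E\rangle$. A suitable $M$ is \emph{anchored at $\gamma$} if $\gamma=\sup(M\cap\lambda)\in E$ and $M_\gamma\sqsubseteq M$. If $M$ is suitable and $\alpha\in I(M)$, then a set $A\in M\cap\mathcal P(\kappa)$ belongs to $U$ iff $\alpha\in A$.

\begin{lemma}\label{lem_ult}
Let $M$ be suitable.
\begin{enumerate}
\item\label{ult_1} If $\alpha\in I(M)$, then $M(\alpha)$ is suitable, $M(\alpha)\cap\alpha=M\cap\kappa$, and $\sup(M(\alpha)\cap\lambda)=\sup(M\cap\lambda)$. In particular $\alpha\notin M$ and $M\sqsubseteq M(\alpha)$.
\item\label{ult_2} If $Y$ is countable, then $M(\alpha)\cap Y\subseteq M$ for all but countably many $\alpha\in I(M)$.
\item\label{ult_3} If $M$ is anchored at $\gamma$, then every element of $M\cap H$ is of the form $f(\mu)$ with $f\in M_\gamma$ and $\mu\in M\cap\kappa$.
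\item\label{ult_4} If $M$ is anchored at $\gamma$ and $M\cap\kappa\subseteq\beta_\gamma$, then $M(\alpha)\cap\kappa\subseteq\beta_\gamma$ for uncountably many $\alpha\in I(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $M\cap\kappa\subseteq\alpha$. If $f\in M$ and $f(\alpha)<\alpha$, then $f$ is regressive on a set in $U$. It is then constant on a set in $U\cap M$, so $f(\alpha)\in M$. Also, every function $\kappa\to\lambda$ in $M$ is bounded by an element of $M\cap\lambda$.

(2) By normality, each $f\in M$ with domain $\kappa$ is constant or injective on a set in $U\cap M$. In the first case $f(\alpha)\in M$ for all $\alpha\in I(M)$. In the second, $f(\alpha)\in Y$ for only countably many $\alpha\in I(M)$.

(3) Given $a\in M\cap H$, take $\xi\in M_\gamma\cap\lambda$ above $h^{-1}(a)$ and a surjection $e:\kappa\to\xi$ in $M_\gamma$. Then $f=h\circ e$ works.

(4) Since $\beta_\gamma$ has cofinality $\omega_1$, uncountably many $\alpha\in I(M_\gamma)\cap\beta_\gamma$ are above $M\cap\kappa$. Fix one. Let $A\in U\cap M$, and write $A=f(\mu)$ as in (3). The diagonal intersection of those values of $f$ that lie in $U$ is in $U\cap M_\gamma$, so it contains $\alpha$. As $\mu<\alpha$, we get $\alpha\in A$. Thus $\alpha\in I(M)$.

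By (3), every element of $M(\alpha)\cap\kappa$ is of the form $k(\mu,\alpha)$, where $\mu<\alpha$ and $k:\kappa\times\kappa\to\kappa$ is in $M_\gamma$. So it is less than the next element of $I(M_\gamma)$ after $\alpha$, which is less than $\beta_\gamma$.
\end{proof}

\subsection{The two posets}

Let $\mathbb F$ be the set of countable partial functions $p$ on $\kappa\times\lambda$ with $p(\nu,\xi)<\omega_1+\nu$, ordered by reverse inclusion. If $(\nu,\xi)\in\dom p$, we call $\nu$ a \emph{row} and $\xi$ a \emph{column} of $p$. We write $\col(p)$ for the set of columns of $p$, and $p\rs\zeta$ for the restriction of $p$ to $\kappa\times\zeta$. For $\gamma\in E$ let
\[
Z_\gamma(p)=\{\nu:p(\nu,\xi)\text{ is defined and }\ne\delta_\gamma\text{ for all but finitely many }\xi\in\ell_\gamma\}.
\]
This set grows with $p$, and it is empty unless $\gamma$ is a limit point of $\col(p)$.

\begin{definition}\label{def_posets}
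$\Pb$ consists of the $p\in\mathbb F$ that satisfy the following requirement at every $\gamma\in E$.
\begin{enumerate}[label=\textup{(R\arabic*)},series=req]
\item\label{R1} $Z_\gamma(p)\subseteq\beta_\gamma$.
\end{enumerate}
$\Pl$ consists of the $p\in\mathbb F$ that satisfy both \ref{R1} and the following requirement at every $\gamma\in E$.
\begin{enumerate}[resume*=req]
\item\label{R2} Suppose that $u$ is a nonempty finite sequence from $Z_\gamma(p)$, that $v\in M_\gamma$ is a function with $u\in\dom v$, and that $v(u)$ is a function from a predense subset of $\Pl_{<\gamma}$ into $\omega_1$. Then there is $s\in\dom v(u)$ with $s\subseteq p$ and $v(u)(s)<\delta_\gamma$.
\end{enumerate}
Here $\Pl_{<\gamma}$ is the poset of those $p\in\mathbb F$ for which $\col(p)$ is bounded in $\gamma$ and both requirements hold at every $\eta\in E\cap\gamma$. So \ref{R2} is defined by recursion on $\gamma$.
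\end{definition}

One should think of $v(u)$ as a name for a countable ordinal. The requirements at $\gamma$ are vacuous when $Z_\gamma(p)=\emptyset$. It follows that $\Pl_{<\gamma}$ is exactly the set of $p\in\Pl$ with $\col(p)$ bounded in $\gamma$.

From now on $\PP$ is either of the two posets. A \emph{condition} is a member of $\PP$, and ``the requirements'' are the ones that define $\PP$. Every suitable model contains $\PP$.

\begin{lemma}\label{lem_basic}\leavevmode
\begin{enumerate}
\item\label{b_loc} Let $p\in\mathbb F$ and $\gamma\in E$. If every finite subset of $Z_\gamma(p)$ is included in $Z_\gamma(q)$ for some condition $q\subseteq p$, then $p$ satisfies the requirements at $\gamma$.
\item\label{b_fin} Adding finitely many entries to a condition gives a condition. For $\nu<\kappa$ and $\gamma\in E$, the conditions defined on all of $\{\nu\}\times\ell_\gamma$ are dense.
\item\label{b_res} If $p\in\PP$ and $\zeta<\lambda$, then $p\rs\zeta\in\PP$. If also $r\in\PP$ and $p\rs\zeta\subseteq r$, then $(r\rs\zeta)\cup p\in\PP$.
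\item\label{b_pre} Let $\zeta<\gamma\in E$, and let $D\subseteq\Pl$ be such that $\col(s)\subseteq\zeta$ for all $s\in D$. Then $D$ is predense in $\Pl_{<\gamma}$ iff it is predense in $\Pl$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate from the form of the requirements.

(2) Adding finitely many entries changes no $Z_\eta$. Neither does filling the empty places of $\{\nu\}\times\ell_\gamma$ with the value $\delta_\gamma$, since $\ell_\gamma\cap\ell_\eta$ is finite for $\eta\neq\gamma$. Now apply (1).

(3) If $\gamma>\zeta$ then $Z_\gamma(p\rs\zeta)=\emptyset$. If $\gamma\le\zeta$ then $Z_\gamma(p\rs\zeta)=Z_\gamma(p)$, and each witness $s\subseteq p$ to \ref{R2} at $\gamma$ is a subset of $p\rs\zeta$. So $p\rs\zeta\in\PP$. For the second statement apply (1): the set $Z_\gamma((r\rs\zeta)\cup p)$ equals $Z_\gamma(r\rs\zeta)$ if $\gamma\le\zeta$, and $Z_\gamma(p)$ if $\gamma>\zeta$.

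(4) Suppose $D$ is predense in $\Pl_{<\gamma}$, and let $p\in\Pl$. Some condition $r$ extends both $p\rs\zeta$ and an $s\in D$. Then $(r\rs\zeta)\cup p$ extends $p$ and $s$. Conversely, two members of $\Pl_{<\gamma}$ that are compatible in $\Pl$ are compatible in $\Pl_{<\gamma}$, as we may restrict a common extension.
\end{proof}

For $p\in\mathbb F$, let $Y(p)$ consist of the rows and columns of $p$, together with the elements of $\{\gamma\}\cup\ell_\gamma$ for every $\gamma\in E$ that is a limit point of $\col(p)$. This is a countable set.

\begin{lemma}\label{lem_cc}
$\PP$ is $\kappa$-c.c.
\end{lemma}

\begin{proof}
Given $\kappa$ many conditions, we may assume that their sets $Y(p)$ form a $\Delta$-system with root $R$. Since $\kappa$ is inaccessible, we may also assume that the conditions have the same restriction to $R\times R$, and that $Y(p)\cap\beta_\gamma\subseteq R$ for each of them and each $\gamma\in R\cap E$. Let $p,q$ be two of these conditions. Then $p\cup q\in\mathbb F$. By Lemma~\ref{lem_basic}(\ref{b_loc}), it suffices to show that $Z_\gamma(p\cup q)$ is $Z_\gamma(p)$ or $Z_\gamma(q)$ for every $\gamma\in E$.

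This is clear unless $\gamma$ is a limit point of both $\col(p)$ and $\col(q)$. In that case $\{\gamma\}\cup\ell_\gamma\subseteq R$. So on each set $\{\nu\}\times\ell_\gamma$ the function $p\cup q$ coincides with $p$ or with $q$, and with both if $\nu\in R$. Hence $Z_\gamma(p\cup q)=Z_\gamma(p)\cup Z_\gamma(q)$. By \ref{R1} both sets on the right are subsets of $R$, so they are equal.
\end{proof}

\subsection{Generic conditions}

Let $M$ be suitable. A filter $g$ on $\PP\cap M$ is \emph{$M$-generic} if it meets every dense subset of $\PP$ in $M$. In that case $p_g=\bigcup g\in\mathbb F$ has domain $(M\cap\kappa)\times(M\cap\lambda)$ and takes its values in $M$. A condition $q$ is \emph{$M$-complete} if $\{s\in\PP\cap M:s\subseteq q\}$ meets every dense subset of $\PP$ in $M$. This set is then an $M$-generic filter, and $q$ forces that $M[\dot G]$ and $M$ have the same ordinals. Extensions of $M$-complete conditions are $M$-complete.

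\begin{lemma}\label{lem_filter}
Let $M$ be suitable and let $g$ be $M$-generic.
\begin{enumerate}
\item\label{f_1} If $\eta\in E$ and $\eta\ne\sup(M\cap\lambda)$, then $Z_\eta(p_g)=\bigcup_{s\in g}Z_\eta(s)$. Hence $p_g$ satisfies the requirements at $\eta$.
\item\label{f_2} If $M$ is anchored at $\gamma$, then $Z_\gamma(p_g)=M\cap\kappa$. If in addition $M\cap\kappa\subseteq\beta_\gamma$, then $p_g$ is a condition.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\eta\notin M$, then both sides are empty by Fact~\ref{fact_nonrefl}. If $\eta\in M$, then for each $\nu\in M\cap\kappa$ some $s\in g$ is defined on all of $\{\nu\}\times\ell_\eta$, by Lemma~\ref{lem_basic}(\ref{b_fin}). This gives the equality. The last assertion follows from Lemma~\ref{lem_basic}(\ref{b_loc}), since $g$ is directed.

(2) The equality holds because $\ell_\gamma\subseteq M$ and $\delta_\gamma\notin M$. It remains to check \ref{R2} at $\gamma$ when $\PP=\Pl$. Let $u,v$ be as in \ref{R2}. Then $v(u)\in M\cap H$. So $D=\dom v(u)$ has size at most $\kappa$, and the columns of its members are bounded by an ordinal in $M\cap\lambda$. By Lemma~\ref{lem_basic}(\ref{b_pre}), $D$ is predense in $\PP$. By genericity there is $s\in D\cap g$, and $v(u)(s)\in M\cap\omega_1=\delta_\gamma$.
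\end{proof}

Fix a $\PP$-generic filter $G$. Call a set $M\in V$ \emph{realized} if $M$ is suitable and $G$ contains an $M$-complete condition.

\begin{lemma}\label{lem_ext}\leavevmode
\begin{enumerate}
\item\label{e_1} $\PP$ adds no $\omega$-sequences of ordinals. In $V[G]$ we have $\kappa=\omega_2$, $\lambda=\omega_3$, and $\mathrm{CH}$.
\item\label{e_2} Some realized model is anchored.
\item\label{e_3} In $V[G]$, club many countable $N\prec H_\theta^{V[G]}$ are of the form $M[G]$ with $M$ realized.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p\in\PP$ and $a\in H_\theta$. By Lemma~\ref{lem_guess} there is a suitable $M$ with $p,a\in M$ and $M\cap H=M_\gamma$ for some $\gamma\in E$. This $M$ is anchored at $\gamma$, and $M\cap\kappa\subseteq\beta_\gamma$. If $g$ is $M$-generic and $p\in g$, then $p_g$ is an $M$-complete extension of $p$ by Lemma~\ref{lem_filter}. This proves (2). Taking $a$ to be a countable sequence of dense open sets, we see that no $\omega$-sequences of ordinals are added.

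By Lemma~\ref{lem_basic}(\ref{b_fin}), row $\nu$ of $\bigcup G$ maps $\omega_1$ onto $\omega_1+\nu$. Together with Lemma~\ref{lem_cc}, this gives the rest of (1).

For (3), let $N\prec(H_\theta^{V[G]},\in,H_\theta^V)$ be countable and contain $G$ and the parameters in the definition of suitability. Then $M=N\cap H_\theta^V$ belongs to $V$ by (1). It is suitable, $N=M[G]$, and $G\cap M$ is $M$-generic. By distributivity, some $q\in G$ is defined on all of $(M\cap\kappa)\times(M\cap\lambda)$. Such a $q$ extends every member of $G\cap M$, so it is $M$-complete.
\end{proof}

The next lemma describes $\Gamma(M[G])$ for anchored $M$.

\begin{lemma}\label{lem_confine}
Let $M$ be realized and anchored at $\gamma$. Put $N=M[G]$ and $Z=\bigcup_{p\in G}Z_\gamma(p)$.
\begin{enumerate}
\item\label{c_1} $\Gamma(N)\subseteq Z\subseteq\beta_\gamma$.
\item\label{c_2} If $\PP=\Pl$, then $F(\nu,\nu')<\delta_\gamma$ for all $\nu,\nu'\in Z$ and all $F:\kappa\times\kappa\to\omega_1$ in $N$. In particular $\Gamma(N)=Z$.
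\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\nu\in\Gamma(N)$. For $\xi\in\ell_\gamma$, the entry $(\bigcup G)(\nu,\xi)$ belongs to $N(\nu)$. It therefore differs from $\delta_\gamma=N(\nu)\cap\omega_1$. Some $p\in G$ is defined on all of $\{\nu\}\times\ell_\gamma$, and then $\nu\in Z_\gamma(p)$. The second inclusion is \ref{R1}.

(2) Take a name $\dot F\in M$ for $F$ that is forced to be a function from $\kappa\times\kappa$ to $\omega_1$. In $M$, choose a function $w$ on $\kappa\times\kappa$ such that each $w(\nu,\nu')$ maps a maximal antichain of $\PP$ into $\omega_1$, and each $s$ in that antichain forces $\dot F(\nu,\nu')=w(\nu,\nu')(s)$. Then $w\in M\cap H$ by Lemma~\ref{lem_cc}. So the columns of all conditions mentioned by $w$ are bounded in $\gamma$, and by Lemma~\ref{lem_basic}(\ref{b_pre}) all of these antichains are predense in $\Pl_{<\gamma}$.

By Lemma~\ref{lem_ult}(\ref{ult_3}) there are $v\in M_\gamma$ and $\mu\in M\cap\kappa$ such that $v(\mu,\nu,\nu')=w(\nu,\nu')$ for all $\nu,\nu'<\kappa$. By Lemma~\ref{lem_filter}(\ref{f_2}), $\mu\in Z$. Given $\nu,\nu'\in Z$, take $p\in G$ with $\mu,\nu,\nu'\in Z_\gamma(p)$. By \ref{R2}, some $s\subseteq p$ forces $\dot F(\nu,\nu')<\delta_\gamma$.
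\end{proof}

\subsection{Extending a model together with its condition}

The following lemma is the main step.

\begin{lemma}\label{lem_key}
Let $M$ be suitable, $q$ an $M$-complete condition, and $Y$ a countable set. If $\PP=\Pl$ and $M$ is anchored at $\gamma$, assume also that $Z_\gamma(q)\subseteq M$. Then there are $\alpha\in I(M)$ and an $M(\alpha)$-complete condition $r\supseteq q$ such that $M(\alpha)\cap Y\subseteq M$.
\end{lemma}

\begin{proof}
We may assume that $Y(q)\subseteq Y$. Let $\gamma=\sup(M\cap\lambda)$ and $g=\{s\in\PP\cap M:s\subseteq q\}$. If $M$ is anchored, then $M\cap\kappa\subseteq Z_\gamma(q)\subseteq\beta_\gamma$ by Lemma~\ref{lem_filter}(\ref{f_2}). So by Lemma~\ref{lem_ult} we can choose $\alpha\in I(M)$ such that $M'=M(\alpha)$ satisfies:
\begin{itemize}
\item $M'\cap Y\subseteq M$;
\item if $M$ is anchored, then $M'\cap\kappa\subseteq\beta_\gamma$.
\end{itemize}
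Call $s\in\PP\cap M'$ \emph{good} if it is compatible with every member of $g$.

\begin{claim}\label{cl_dense}
If $s$ is good and $D\in M'$ is dense in $\PP$, then $s$ has a good extension in $D$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl_dense}]
Write $s=f(\alpha)$ and $D=d(\alpha)$, where $f,d\in M$ and, for every $\mu<\kappa$, $f(\mu)$ is a condition and $d(\mu)$ is dense. ``Almost all'' refers to $U$. Let $D^*\in M$ be the set of conditions $t$ for which one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $t$ is incompatible with $f(\mu)$ for almost all $\mu$.
\item There is $f'$, with $f(\mu)\subseteq f'(\mu)\in d(\mu)$ for all $\mu$, such that each extension of $t$ is compatible with $f'(\mu)$ for almost all $\mu$.
\end{enumerate}
We check that $D^*$ is dense. Suppose $t_0$ fails (i). Choose $f'$ with $f(\mu)\subseteq f'(\mu)\in d(\mu)$ for all $\mu$, and with $t_0\subseteq f'(\mu)$ for almost all $\mu$. If $f'$ does not witness (ii) for any extension of $t_0$, then there is a maximal antichain $A$ below $t_0$ each of whose members is incompatible with almost all $f'(\mu)$. Since $|A|<\kappa$, some $f'(\mu)$ extends $t_0$ and is incompatible with every member of $A$. This contradicts maximality.

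Take $t\in D^*\cap g$. Since $t$ is compatible with $f(\alpha)$, (i) fails. So (ii) has a witness $f'\in M$. Then $f'(\alpha)\in D\cap M'$ extends $s$ and is compatible with every extension of $t$ in $M$. As $g$ is directed, $f'(\alpha)$ is good.
\end{proof}

\begin{claim}\label{cl_entry}
Let $s$ be good, $\nu\in(M'\setminus M)\cap\kappa$, and $\varepsilon\in M\cap\omega_1$. If $\xi\in M\cap\lambda$ is above every column of $s$, then $s\cup\{((\nu,\xi),\varepsilon)\}$ is good.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl_entry}]
Given $t\in g$, let $t'$ be a common extension of $s$ and $t$. By Lemma~\ref{lem_basic}(\ref{b_res}), $(t'\rs\xi)\cup t$ is also a common extension. It is undefined at $(\nu,\xi)$, because $\nu$ is not a row of $t$. So we may add the new entry to it.
\end{proof}

Using Claim~\ref{cl_dense}, build good conditions $\emptyset=s_0\subseteq s_1\subseteq\cdots$ that meet every dense set in $M'$. The columns of each $s_n$ are bounded in $\gamma$. So by interleaving applications of Claim~\ref{cl_entry} we can also ensure the following for $p'=\bigcup_n s_n$.
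\begin{enumerate}[label=$(*)$]
\item\label{star} If $\gamma\in E$, $M_\gamma\subseteq M$ and $\delta_\gamma<M\cap\omega_1$, then for every $\nu\in(M'\setminus M)\cap\kappa$ there are infinitely many $\xi\in\ell_\gamma$ with $p'(\nu,\xi)=\delta_\gamma$.
\end{enumerate}
The $s_n$ generate an $M'$-generic filter $g'$, and $p'=p_{g'}$. For each $t\in g$, some $s_n$ extends $t$ or is incompatible with $t$, and goodness rules out the latter. Hence $p_g\subseteq p'$. Since $M'\cap Y(q)\subseteq M$, we have $\dom q\cap\dom p'=\dom p_g$. Therefore $r=q\cup p'$ belongs to $\mathbb F$. If $r$ is a condition, then it is $M'$-complete. So the next claim finishes the proof.

\begin{claim}\label{cl_cond}
$r$ satisfies the requirements at every $\eta\in E$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl_cond}]
Suppose first that $\eta$ is not a limit point of $\col(q)$. Then $Z_\eta(r)=Z_\eta(p')$ and $\eta\ne\gamma=\sup(M'\cap\lambda)$. So Lemma~\ref{lem_filter}(\ref{f_1}) for $M'$, together with Lemma~\ref{lem_basic}(\ref{b_loc}), applies.

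Now suppose that $\eta$ is a limit point of $\col(q)$. Then $\ell_\eta\subseteq Y$, so $\ell_\eta\cap M'\subseteq M$. Also, no element of $M'\setminus M$ is a row of $q$. Hence on $\{\nu\}\times\ell_\eta$ the function $r$ coincides with $p'$ if $\nu\in M'\setminus M$, and with $q$ otherwise. Thus
\begin{equation}\label{eq_Z}
Z_\eta(r)=Z_\eta(q)\cup(Z_\eta(p')\setminus M).
\end{equation}
If $Z_\eta(p')\subseteq M$, then $r$ inherits the requirements at $\eta$ from $q$. So assume that there is $\nu\in Z_\eta(p')\setminus M$, and note that $\nu\ge\alpha$ by Lemma~\ref{lem_ult}(\ref{ult_1}).

All but finitely many points of $\ell_\eta$ are in $M'$, and hence in $M$. By Fact~\ref{fact_nonrefl}, $\eta\in M$ or $\eta=\gamma$. If $\eta\in M$, then $\beta_\eta\in M\cap\kappa\subseteq\alpha$, whereas $\nu<\beta_\eta$ by Lemma~\ref{lem_filter}(\ref{f_1}). So $\eta=\gamma$. Now \eqref{eq_ladder} gives $M_\gamma\subseteq M$, and \ref{star} excludes $\delta_\gamma<M\cap\omega_1$. Therefore $M$ is anchored at $\gamma$.

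It follows that $M'$ is anchored at $\gamma$ too, and by the choice of $\alpha$ we have $M'\cap\kappa\subseteq\beta_\gamma$. By Lemma~\ref{lem_filter}(\ref{f_2}), $p'$ is a condition and $Z_\gamma(p')=M'\cap\kappa$. Now \eqref{eq_Z} gives \ref{R1} at $\gamma$. If $\PP=\Pl$, then $Z_\gamma(q)\subseteq M$ by hypothesis. So $Z_\gamma(r)=Z_\gamma(p')$, and $r$ inherits \ref{R2} at $\gamma$ from $p'$.
\end{proof}

This completes the proof of Lemma~\ref{lem_key}.
\end{proof}

Suppose that $\alpha\in I(M)$ and that $M$ and $M(\alpha)$ are both realized. Then $N=M[G]$ satisfies $N(\alpha)\subseteq M(\alpha)[G]$, and the latter model has the same ordinals as $M(\alpha)$. Hence
\begin{equation}\label{eq_lift}
N(\alpha)\cap\kappa\subseteq M(\alpha)\qquad\text{and}\qquad\alpha\in\Gamma(N)\setminus N.
\end{equation}

\subsection{Proof of part \ref{main_a}}

Let $\PP=\Pb$. By Lemmas~\ref{lem_ext}(\ref{e_2}) and~\ref{lem_confine}(\ref{c_1}), some countable $N\prec H_\theta^{V[G]}$ has $\Gamma(N)$ bounded in $\omega_2$. So $\SCCc$ fails in $V[G]$, by Lemma~\ref{lem_reform}.

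Now let $M$ be realized and $N=M[G]$. Given any $M$-complete $q$, apply Lemma~\ref{lem_key} to obtain $\alpha$ and $r$. Apply it again to $M$ and $r$, with $Y=M(\alpha)$, to obtain $\alpha'$ and $r'\supseteq r$. Then $r'$ is both $M(\alpha)$-complete and $M(\alpha')$-complete, and $M(\alpha)\cap M(\alpha')=M$. By density, $G$ contains such an $r'$ for some $\alpha,\alpha'\in I(M)$. By \eqref{eq_lift}, we have $\alpha,\alpha'\in\Gamma(N)$, $\alpha\notin N(\alpha')$ and $\alpha'\notin N(\alpha)$. So $\SCCs$ holds in $V[G]$, by Lemmas~\ref{lem_ext}(\ref{e_3}) and~\ref{lem_reform}.

\subsection{Proof of part \ref{main_b}}

Let $\PP=\Pl$. Take $N=M[G]$ with $M$ realized and anchored, and let $\alpha\le\alpha'$ be in $\Gamma(N)$. By Lemma~\ref{lem_confine}, the hull $N'=N(\langle\alpha,\alpha'\rangle)$ has the same countable ordinals as $N$. So $N(\alpha')\sqsubseteq N'$, and Fact~\ref{fact_hull} gives $\alpha\in N(\alpha')$. By Lemma~\ref{lem_reform}, $\SCCs$ fails in $V[G]$.

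To prove $\SCC$, let $M$ be any realized model and $N=M[G]$. By Lemma~\ref{lem_key}, every $M$-complete condition has an extension $r$ such that either
\begin{itemize}
\item $M$ is anchored at some $\gamma$ and $Z_\gamma(r)\not\subseteq M$, or
\item $r$ is $M(\alpha)$-complete for some $\alpha\in I(M)$.
\end{itemize}
So $G$ contains such an $r$. In the first case $\Gamma(N)\not\subseteq N$ by Lemma~\ref{lem_confine}(\ref{c_2}), and in the second by \eqref{eq_lift}. Hence $\SCC$ holds in $V[G]$, by Lemmas~\ref{lem_ext}(\ref{e_3}) and~\ref{lem_reform}.

Both models satisfy CH, and the statements about semiproperness follow from Theorem~\ref{thm_known}. This proves Theorem~\ref{thm_main}.\qed

\section{Proof of Theorem \ref{thm_tree}}\label{sec_tree}

Under CH there is an $\omega_2$-Aronszajn tree, by Specker's theorem. For the converse, assume $\WRP$ and let $T$ be an $\omega_2$-Aronszajn tree. We prove CH.

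The final counting argument follows Torres-P\'erez and Wu~\cite{TW}, with the game of Veli\v{c}kovi\'c~\cite{Vel} in place of $\SCCc$. What makes this possible is Lemma~\ref{lem_path}. Its proof uses a diagonalization in the style of~\cite{SV}, but against only countably many nodes, so no form of Martin's Axiom is needed.

Enumerate the $\alpha$th level of $T$, with repetitions allowed, as $T_\alpha=\{t_{\alpha,i}:i<\omega_1\}$. For $\delta<\omega_1$ put $T_\alpha^\delta=\{t_{\alpha,i}:i<\delta\}$. If $t$ has height at least $\alpha$, let $t\rs\alpha$ be the node of $T_\alpha$ below or equal to $t$. Suppose $x\in[\omega_2]^\omega$ and $\delta=x\cap\omega_1$ is an ordinal. We say that $t$ \emph{threads} $x$ if $t$ has height at least $\sup x$ and $t\rs\alpha\in T_\alpha^\delta$ for all $\alpha\in x$.

\subsection{Three lemmas}

\begin{lemma}\label{lem_thread}
Let $B_\alpha\subseteq T_\alpha$ be countable for each $\alpha<\omega_2$. For club many $x\in[\omega_2]^\omega$ there is $\alpha\in[\sup x,\omega_2)$ such that every node of $B_\alpha$ threads $x$.
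\end{lemma}

\begin{proof}
Otherwise the set of counterexamples is stationary, and it reflects to some $\alpha\in[\omega_1,\omega_2)$. Club many $x\in[\alpha]^\omega$ meet $\omega_1$ in an ordinal and are closed under the countably many functions $\xi\mapsto\min\{i:t\rs\xi=t_{\xi,i}\}$, for $t\in B_\alpha$. No such $x$ is a counterexample.
\end{proof}

The next two lemmas do not use reflection. The first is well known; see~\cite{Vel}.

\begin{lemma}\label{lem_namba}
Let $C\subseteq[\omega_2]^\omega$ be a club. There are an infinite $\delta<\omega_1$, a nonempty tree $\mathcal N\subseteq{}^{<\omega}\omega_2$, and sets $x_b\in C$ for the infinite branches $b$ of $\mathcal N$, such that:
\begin{enumerate}
\item $X_s=\{\alpha:s^\frown\alpha\in\mathcal N\}$ is unbounded in $\omega_2$ for every $s\in\mathcal N$;
\item $\ran b\subseteq x_b$ and $x_b\cap\omega_1=\delta$;
\item if $\mathcal N'\subseteq\mathcal N$ is a countable subtree, then the union of the $x_b$, over all branches $b$ of $\mathcal N'$, is countable.
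\end{enumerate}
\end{lemma}

\begin{proof}
Fix $F:[\omega_2]^{<\omega}\to\omega_2$ such that all countably infinite $F$-closed sets are in $C$, and write $\cl$ for closure under $F$. For infinite $\delta<\omega_1$ consider the following game. In round $n$, Player I plays an ordinal below $\omega_2$, and Player II plays a larger ordinal $\alpha_n<\omega_2$. Player II wins iff $\cl(\delta\cup\{\alpha_n:n<\omega\})\cap\omega_1=\delta$. The game is closed for Player II, hence determined.

Suppose Player I has a winning strategy for every $\delta$. Recursively choose $\alpha_n<\omega_2$ above the responses of all these $\omega_1$ many strategies to $\alpha_0,\dots,\alpha_{n-1}$. Some infinite $\delta<\omega_1$ satisfies $\cl(\delta\cup\{\alpha_n:n<\omega\})\cap\omega_1=\delta$, and the strategy for this $\delta$ loses.

So Player II has a winning strategy for some $\delta$. Let $\mathcal N$ be the set of finite sequences of moves of Player II that occur in plays following this strategy, and let $x_b=\cl(\delta\cup\ran b)$. Clause (1) holds because Player I may play any ordinal. Clause (2) holds because every finite part of $b$ occurs in a play won by Player II, and $\cl$ is finitary. Clause (3) is clear.
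\end{proof}

\begin{lemma}\label{lem_kurepa}
Let $X\subseteq\omega_2$ be unbounded and $\delta<\omega_1$. There is $\gamma<\omega_2$ such that for every $t\in T_\gamma$ there is $\alpha\in X\cap(\gamma+1)$ with $t\rs\alpha\notin T_\alpha^\delta$.
\end{lemma}

\begin{proof}
Consider the nodes $t$ such that $t\rs\alpha\in T_\alpha^\delta$ for every $\alpha\in X$ not exceeding the height of $t$. They form a downward closed subtree of $T$. If the lemma fails, then the restriction of this subtree to the levels in $X$ has height $\omega_2$ and countable levels. By Kurepa's theorem every such tree has a cofinal branch (see \cite[Section 7]{Kanamori}). This contradicts the choice of $T$.
\end{proof}

\subsection{Incomparable countable sets of nodes}

The next lemma says in particular that $T$ has no ascending path of width $\omega$, in the sense of L\"ucke~\cite{Luecke}.

\begin{lemma}\label{lem_path}
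Let $X\subseteq\omega_2$ be unbounded, and let $A_\alpha\subseteq T_\alpha$ be countable and nonempty for each $\alpha\in X$. Then there are $\alpha<\alpha'$ in $X$ such that no node of $A_\alpha$ lies below a node of $A_{\alpha'}$.
\end{lemma}

\begin{proof}
Suppose not. For $\xi<\omega_2$ let $B_\xi=\{t\rs\xi:t\in A_{\min(X\setminus\xi)}\}$. Then for all $\xi,\xi'<\omega_2$, some node of $B_\xi$ is comparable with some node of $B_{\xi'}$.

Let $C$ be the club that Lemma~\ref{lem_thread} gives for the $B_\xi$, and apply Lemma~\ref{lem_namba} to $C$. For $s\in\mathcal N$, let $\gamma(s)$ be the ordinal that Lemma~\ref{lem_kurepa} gives for $X_s$ and $\delta$. Choose a nonzero $\gamma<\omega_2$ such that $\gamma(s)<\gamma$ for all $s\in\mathcal N\cap{}^{<\omega}\gamma$, and write $B_\gamma=\{u_n:n<\omega\}$. We can then recursively choose a branch $b\in{}^\omega\gamma$ of $\mathcal N$ such that
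\[
u_n\rs b(n)\notin T^\delta_{b(n)}\qquad\text{for all }n<\omega.
\]
Indeed, given $s=b\rs n$, apply the defining property of $\gamma(s)$ to $u_n\rs\gamma(s)$.

Since $x_b\in C$, there is $\xi\ge\sup x_b$ such that every node of $B_\xi$ threads $x_b$. Some $t\in B_\xi$ is comparable with some $u_n$. Both nodes have height at least $b(n)$, so $t\rs b(n)=u_n\rs b(n)\notin T^\delta_{b(n)}$. As $b(n)\in x_b$ and $x_b\cap\omega_1=\delta$, the node $t$ does not thread $x_b$. This is a contradiction.
\end{proof}

\subsection{Counting threads}

By Lemma~\ref{lem_thread}, applied to singletons, there is a club $C$ all of whose members are threaded by some node. Apply Lemma~\ref{lem_namba} to $C$.

Define $s_\sigma\in\mathcal N$ for $\sigma\in{}^{<\omega}2$, starting with $s_\emptyset=\emptyset$. Given $s_\sigma$, use Lemma~\ref{lem_path} to find $\alpha_{\sigma,0}<\alpha_{\sigma,1}$ in $X_{s_\sigma}$ such that no node of $T^\delta_{\alpha_{\sigma,0}}$ lies below a node of $T^\delta_{\alpha_{\sigma,1}}$. Put $s_{\sigma^\frown i}={s_\sigma}^\frown\alpha_{\sigma,i}$.

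For $y\in{}^\omega2$ let $b_y=\bigcup_n s_{y\restriction n}$, and choose a node $t_y$ that threads $x_{b_y}$. Replacing it by a predecessor, we may assume that $t_y$ has height exactly $\sup x_{b_y}$. By Lemma~\ref{lem_namba}(3) these heights are bounded in $\omega_2$. So there are at most $\omega_1$ possible values of $t_y$.

If $y$ extends $\sigma^\frown0$ and $y'$ extends $\sigma^\frown1$, then $t_y\rs\alpha_{\sigma,0}\in T^\delta_{\alpha_{\sigma,0}}$ and $t_{y'}\rs\alpha_{\sigma,1}\in T^\delta_{\alpha_{\sigma,1}}$. These two nodes are incomparable, so $t_y\ne t_{y'}$. Thus $y\mapsto t_y$ is injective, and $2^\omega\le\omega_1$.\qed

\section{Proof of Theorem \ref{thm_dagger}}\label{sec_dagger}

A set $S\subseteq[W]^\omega$, where $\omega_1\subseteq W$, is \emph{semistationary} if its $\sqsubseteq$-upward closure is stationary in $[W]^\omega$. We use two known results.

\begin{fact}[{Shelah~\cite[Chapter XIII]{ShPIF}}]\label{fact_ssr}
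$\dagger$ holds iff, for every cardinal $\mu\ge\omega_2$ and every semistationary $S\subseteq[\mu]^\omega$, there is $W\subseteq\mu$ of size $\omega_1$ such that $\omega_1\subseteq W$ and $S\cap[W]^\omega$ is semistationary in $[W]^\omega$.
\end{fact}

\begin{fact}[Gitik~\cite{Gitik}, Veli\v{c}kovi\'c~\cite{Vel}; see also \cite{Cox}]\label{fact_gitik}
In any extension of $V$ with a new real and the same $\omega_1$ and $\omega_2$, the set $[\omega_2]^\omega\setminus V$ is projective stationary. Consequently~\cite{FJ}, shooting an $\omega_1$-chain through it with countable conditions preserves stationary subsets of $\omega_1$.
\end{fact}

\subsection{\ref{dag_a} $\implies$ \ref{dag_b} $\implies$ \ref{dag_c}}

If $\mathbb R$ is as in \ref{dag_b}, then $\FK(\mathbb R)$ preserves stationary subsets of $\omega_1$ by Fact~\ref{fact_gitik}. So it is semiproper under $\dagger$. Statement \ref{dag_c} is a special case of \ref{dag_b}.

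\subsection{\ref{dag_c} $\implies$ \ref{dag_a}}

The conclusion of the next lemma is a local form of the global Chang's Conjecture of Doebler and Schindler~\cite{DS}.

\begin{lemma}\label{lem_cover}
Suppose $\FK(\mathbb R_\mu)$ is semiproper, and let $M\prec H_\theta$ be countable with $\mu\in M$. Then there is $W\in[\mu]^{\omega_1}$ such that $\omega_1\cup(M\cap\mu)\subseteq W$ and $M\sqsubseteq M(W)$.
\end{lemma}

\begin{proof}
Take a generic $K$ for $\FK(\mathbb R_\mu)$ such that $M\sqsubseteq N=M[K]$, and let $\delta=M\cap\omega_1$. Let $g:\omega_2^V\to\mu$ be the surjection added by $\Col(\omega_2,\mu)$, and let $\langle x_i:i<\omega_1\rangle$ be the generic chain. The chain belongs to $N$ and has union $\omega_2^V$. By continuity, $N\cap\omega_2^V=x_\delta\notin V$.

On the other hand, $M[g]\cap\omega_2^V$ is a countable set of ordinals in $V[g]$, so it belongs to $V$. Hence there is $\alpha\in(N\cap\omega_2^V)\setminus M[g]$. Now $M[g]\sqsubseteq N$, and each nonzero element of $M[g]\cap\omega_2^V$ is the range of a function on $\omega_1$ that lies in $M[g]$. So $M[g]\cap\omega_2^V$ is an initial segment of $N\cap\omega_2^V$, and is therefore a subset of $\alpha$.

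Let $W=\omega_1\cup g[\alpha]$. Then $W\in V\cap N$ and $M\cap\mu\subseteq g[M[g]\cap\omega_2^V]\subseteq W$. Finally $M(W)\subseteq N$, so $M\sqsubseteq M(W)$.
\end{proof}

Assume \ref{dag_c}, and let $S\subseteq[\mu]^\omega$ be semistationary. Choose a countable $M\prec H_\theta$ with $S,\mu\in M$ and an $x\in S$ with $x\sqsubseteq M\cap\mu$. Let $W$ be as in Lemma~\ref{lem_cover}. Then $x\sqsubseteq M(W)\cap W$, so $M(W)\cap W$ lies in the $\sqsubseteq$-upward closure of $S\cap[W]^\omega$ in $[W]^\omega$. This upward closure is an element of $M(W)$, and $M(W)\cap W$ lies in every club of $[W]^\omega$ that belongs to $M(W)$. So the upward closure is stationary. By Fact~\ref{fact_ssr}, $\dagger$ holds.

\subsection{The poset $\FK(\mathbb R_{\omega_3})$}

This poset makes $([\omega_2]^\omega)^V$ nonstationary, so its semiproperness implies $\SCCs$ by Theorem~\ref{thm_known}(b).

Now work in the extension $V[G]$ by $\Pb$, where $\SCCs$ holds, $\lambda=\omega_3$, and $E$ is still nonreflecting. Let $N=M[G]$, where $M$ is realized and anchored at $\gamma$. If $\FK(\mathbb R_{\omega_3})$ were semiproper, Lemma~\ref{lem_cover} would give $W\in[\lambda]^{\omega_1}$ with $N\cap\lambda\subseteq W$ and $N\sqsubseteq N(W)$. Since $\gamma\le\sup W\in N(W)\cap\lambda$, Fact~\ref{fact_nonrefl} yields $\gamma\in N(W)$. But then $\delta_\gamma\in N(W)$, although $N(W)\cap\omega_1=\delta_\gamma$. This contradiction completes the proof of Theorem~\ref{thm_dagger}.\qed

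\section{Concluding Remarks}\label{sec_remarks}

The last implication in \eqref{eq_chain} was already known not to reverse, since $\WRP$ can be forced from a weakly compact cardinal while $\SCC$ implies Chang's Conjecture. Together with Theorem~\ref{thm_main} and Cox's result~\cite{Cox}, this shows that every implication in
\[
\SCC^{\mathrm{cof}}_{\mathrm{gap}}\implies\SCCc\implies\SCCs\implies\SCC\implies\WRP
\]
is strict. By Theorem~\ref{thm_tree}, under any of these five principles the tree property at $\omega_2$ is equivalent to $\neg\mathrm{CH}$.

A measurable cardinal is the hypothesis from which $\SCCc$ is usually obtained, and the separations need nothing more. We have not shown that it is necessary for them. Our models also have a particular cardinal arithmetic. They satisfy CH, and $2^{\omega_1}=\omega_3$, because the columns of the generic matrix already differ on the first $\omega_1$ rows.

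\begin{question}
Can $\SCC$, $\SCCs$ and $\SCCc$ be separated in models of $\mathrm{GCH}$, or in models of $2^\omega=\omega_2$?
\end{question}

\end{document}
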